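\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arsinh}{arsinh}
\def\eps{\varepsilon}

\newtheorem*{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title[An inverse mean curvature flow that does not become round]{An elementary construction of an inverse mean curvature flow that does not become round}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Neves: on an asymptotically hyperbolic $3$-manifold of scalar curvature $-6$, the inverse mean curvature flow of an outer-minimizing boundary sphere with $H=2$ need not approach the coordinate spheres of any chart at infinity. We choose the flow first and then fit an axially symmetric metric to it. Stretching the circles of symmetry solves the flow equation, and twisting them solves the scalar curvature equation. Only ordinary differential equations are needed.
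\end{abstract}

\maketitle

\section{Introduction}

The Penrose inequality for asymptotically flat $3$-manifolds is a theorem of Huisken--Ilmanen \cite{HI} and of Bray \cite{Bray}. Wang \cite{Wang} proposed the following analogue for an asymptotically hyperbolic $3$-manifold with scalar curvature $R\geq-6$ and mass $\mathfrak m$, together with a rigidity statement.

\begin{conj}
An outermost sphere $\Sigma_0$ of mean curvature $2$ satisfies
$$\mathfrak m\geq\left(\frac{|\Sigma_0|}{16\pi}\right)^{1/2}.$$
\end{conj}

Neves \cite{Neves} showed that the argument of Huisken and Ilmanen does not carry over to this setting, because inverse mean curvature flow can fail to become round at infinity. (Penrose inequalities for hyperbolic ends have recently been announced using other methods; see \cite{OAI}.) The aim of this note is to prove Neves' theorem by elementary means. We begin with the definitions, which are those of \cite{Neves}.

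\subsection{Notation and Definitions}

We write $D$ and $R$ for the connection and scalar curvature of $(M,g)$. For a surface $\Sigma$, we write $H$, $A$, $K$, $|\Sigma|$ and $\diam\Sigma$ for its mean curvature, second fundamental form, Gaussian curvature, area and intrinsic diameter. The unit sphere has metric $g_0$, area element $d\mu_0$ and Cartesian coordinates $x_1,x_2,x_3$. A surface is \emph{outer-minimizing} if every other surface enclosing it has larger area. A sphere with $H=2$ is \emph{outermost} if there is no other such sphere outside it.

\begin{defi}\label{ah}
A complete $3$-manifold $(M,g)$, possibly with compact boundary, is \emph{asymptotically hyperbolic} if the complement of a compact set has coordinates $(r,\theta)\in(r_0,\infty)\times S^2$, with $r\to\infty$ at infinity, in which
$$g=dr^2+\sinh^2r\,g_0+\frac{h}{3\sinh r}+Q,\qquad\sum_{j=0}^3|D^jQ|\leq Ce^{-4r}.$$
Here $h$ is a symmetric $2$-tensor on $S^2$.
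\end{defi}

A \emph{coordinate system} means any chart with these properties. If its radial function is $s$, the \emph{inner radius} $\underline s$ and \emph{outer radius} $\overline s$ of a large sphere $\Sigma$ are the minimum and maximum of $s$ on $\Sigma$. When $\tr_{g_0}h$ is a positive constant, the mass is $\mathfrak m=\frac14\tr_{g_0}h$.

Let $u$ be a smooth proper function without critical points, and put $\nu=Du/|Du|$. The level sets $\Sigma_t=\{u=t\}$ have normal speed $1/|Du|$ and mean curvature $\dv\nu$. They therefore form a smooth solution to inverse mean curvature flow exactly when
\begin{equation}\label{imcf}
\dv\nu=|Du|.
\end{equation}

\subsection{Statement of the main result}

Along the flow, the Hawking mass
$$m_H(\Sigma_t)=\frac{|\Sigma_t|^{1/2}}{(16\pi)^{3/2}}\left(16\pi-\int_{\Sigma_t}(H^2-4)\,d\mu\right)$$
is nondecreasing, and it starts at the right-hand side of the conjectured inequality. To compare its limit with $\mathfrak m$, one would like $\Sigma_t$ to approach the coordinate spheres of some coordinate system. This can fail.

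\begin{thm}[Neves]\label{main}
There exists an asymptotically hyperbolic $3$-manifold $(M,g)$ with $R=-6$, whose boundary $\Sigma_0$ is an outer-minimizing sphere with $H=2$, and a smooth inverse mean curvature flow $(\Sigma_t)_{t\geq0}$ starting at $\Sigma_0$, such that in every coordinate system
$$\liminf_{t\to\infty}\,(\overline s_t-\underline s_t)>0.$$
\end{thm}

The proof in \cite{Neves} solves two nonlinear parabolic equations for all time. The first is the flow in Anti--de Sitter--Schwarzschild space, for which all derivatives are estimated uniformly in the size of the initial surface. The second is a version of the equation of Bartnik \cite{Bartnik} and Shi--Tam \cite{ST}, and is used to arrange $H=2$ on the boundary. Hung and Wang \cite{HW} later found a flow with a non-round limit in hyperbolic space itself, and Shi and Zhu \cite{SZ} computed the limit of the Hawking mass for weak flows in asymptotically Anti--de Sitter--Schwarzschild manifolds. Both works build on Neves' estimates.

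Our proof needs neither parabolic equation. We use metrics invariant under rotation about an axis, with two free functions: $w$ stretches the circles of rotation and $\Omega$ twists them. For a given $u$, equation \eqref{imcf} is a linear transport equation for $w$ that does not involve $\Omega$. The twist subtracts a square from the scalar curvature, so $\Omega$ is then found by taking a square root and integrating. An explicit starting metric with a slight excess of scalar curvature ensures that the square root exists. Finally, a comparison of area and diameter treats all coordinate systems at once.

From \cite{Neves} we take two ideas: to aim for a non-round limit metric conformal to $g_0$, and to alter the ambient metric while keeping the flow. That twisting lowers scalar curvature is the classical Kaluza--Klein effect, expressed by O'Neill's formulas \cite{ON}. Rapidly oscillating volume-preserving deformations of the leaves of a foliation are used for a related purpose in \cite{flat}. Solving an equation order by order at conformal infinity is also standard; see \cite{GL}. No result of these papers is used in the proof.

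Section \ref{proof} gives the construction and proves the theorem, deferring four propositions. It also shows that in our example $\Sigma_0$ is outermost and the limit of the Hawking mass exceeds the mass. Section \ref{radii} compares area, diameter and radii. Section \ref{stretch} constructs the flow, and Section \ref{twist} constructs the twist and checks the asymptotics.

\section{Proof of the main theorem}\label{proof}

Let $M=(0,1]\times S^2$ and $\overline M=[0,1]\times S^2$, with first coordinate $y$. The boundary of $M$ is $\{y=1\}$ and infinity is $\{y=0\}$. On $S^2$ we use the height $x=x_3$ and the longitude $\phi$, so that
$$g_0=\frac{dx^2}{q}+q\,d\phi^2,\qquad q:=1-x^2.$$
Rotation-invariant functions are written as smooth functions on the closed rectangle $0\leq y\leq1$, $|x|\leq1$, and subscripts $x,y$ denote derivatives. The symbol $O(y^k)$ means $y^k$ times a function or tensor that is \emph{smooth up to $y=0$}.

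Fix $0<\eps<1/24$, put $m=1+8\eps$, and define
$$a=q+3\eps y^4(2q^2+q^3),\qquad W=1+y^2-my^3+8\eps y^6.$$
Then $a/q$ is smooth and at least $1$. Also
\begin{equation}\label{W}
W-1=y^2(1-y)\bigl(1-8\eps(y+y^2+y^3)\bigr),
\end{equation}
so $1\leq W\leq2$ and $W(1)=1$. Given functions $w$ and $\Omega$ on the rectangle, with $w=0$ near $x=\pm1$, set
\begin{equation}\label{metric}
g=\frac1{y^2}\left(\frac{dy^2}{W}+\sigma\right),\qquad
\sigma=\frac{dx^2}{a}+ae^{2w}(d\phi+\Omega\,dx)^2.
\end{equation}
The $1$-form $\alpha=q\,d\phi=x_1dx_2-x_2dx_1$ is smooth on $S^2$, and
\begin{equation}\label{poles}
\sigma-g_0=\left(\frac{q-a}{aq}+ae^{2w}\Omega^2\right)dx^2+\frac{2ae^{2w}\Omega}{q}\,dx\,\alpha+\frac{ae^{2w}-q}{q^2}\,\alpha^2.
\end{equation}
The three coefficients are smooth on the rectangle, and $dx$ and $\alpha$ vanish at the poles. Hence $y^2g$ is a smooth metric on $\overline M$, and $g$ is a smooth complete metric on $M$. Identities computed off the axis therefore extend to it by continuity.

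The construction depends on a small parameter $\eta$. We call a smooth function of $(\eta,y,x)$, defined for $|\eta|$ small and $(y,x)$ in the rectangle, \emph{admissible} if it vanishes when $\eta=0$ and also when $|x|\geq1/2$. Such a function tends to zero uniformly as $\eta\to0$. If it is $O(y^k)$, its quotient by $y^k$ is again admissible.

\begin{proof}[Proof of Theorem \ref{main}]
Choose a smooth function $f(x)\geq0$ that vanishes for $|x|\geq1/2$ and has $I:=\int_{-1}^1f\,dx>0$. Proposition \ref{flow} gives admissible functions $\psi$ and $w$, with
$$\psi=\eta f+O(y^2),\qquad\psi=0\ \text{ for }y\geq1/2,\qquad w=O(y^6),$$
such that
$$u=-2(\log y+\psi)$$
solves \eqref{imcf} in the metric \eqref{metric} for every $\Omega$. For small $\eta$, Proposition \ref{scal} gives $\Omega=O(y^3)$ for which $R=-6$. By Proposition \ref{asym}, $(M,g)$ is then asymptotically hyperbolic.

For small $\eta$ we have $1+y\psi_y>0$. So as $y$ decreases from $1$ to $0$, the function $u$ increases from $0$ to $\infty$ with nonzero derivative. Its level sets $\Sigma_t$ are thus graphs over $S^2$, and they form a smooth inverse mean curvature flow with $\Sigma_0=\partial M$. On $\Sigma_0$ we have
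$$H=|Du|=2\sqrt{W(1)}=2,$$
and $\Sigma_0$ is outer-minimizing by Proposition \ref{compare} a).

On $\Sigma_t$ we have $y^{-2}=e^{t+2\psi}$ and $dy=-y\psi_x(1+y\psi_y)^{-1}dx$. Hence $y$ and $dy$ tend to zero uniformly as $t\to\infty$. Since $\sigma=g_0$ at $y=0$, the induced metrics $g_t$ satisfy
$$e^{-t}g_t\longrightarrow e^{2\eta f}g_0\quad\text{uniformly on }S^2.$$
Let $\mathcal A$ be the area of the limit metric and $\ell$ the length of its meridians. Any two points are joined along meridians by a path through the north pole and by a path through the south pole. The two lengths add up to $2\ell$, so the diameter is at most $\ell$. Proposition \ref{compare} b) now gives, in every coordinate system,
\begin{equation}\label{gap}
\liminf_{t\to\infty}\,(\overline s_t-\underline s_t)\geq\log\frac{\sqrt{\pi\mathcal A}}{2\ell}.
\end{equation}
Since $q\geq3/4$ on the support of $f$, for $\eta>0$ we have
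\begin{align*}
\frac{\sqrt{\pi\mathcal A}}2&=\pi\left(\frac12\int_{-1}^1e^{2\eta f}dx\right)^{1/2}=\pi+\frac\pi2\,\eta I+O(\eta^2),\\
\ell&=\int_{-1}^1\frac{e^{\eta f}}{\sqrt q}\,dx\leq\pi+\frac2{\sqrt3}\,\eta I+O(\eta^2).
\end{align*}
As $\pi/2>2/\sqrt3$, the right-hand side of \eqref{gap} is positive for all small $\eta>0$.
\end{proof}

\subsection{Two further properties of the example}

This subsection is not needed for Theorem \ref{main}. It uses the notation of Section \ref{stretch}, in which $H=2L$ on each $\Sigma_t$. We take $\eta>0$ small.

First, \emph{$\Sigma_0$ is outermost}. Indeed, $(L^2-W)/y^2$ is admissible and vanishes for $y\geq1/2$, so \eqref{W} gives $H>2$ on $\Sigma_t$ for every $t>0$. Any other closed surface in $M$ touches one of these spheres from inside, at a point where $u$ is largest. Its mean curvature there exceeds $2$.

Second, \emph{the limit of the Hawking mass exceeds the mass}, which is $m/2$ by Proposition \ref{asym}. We have $\Theta=1-\frac12y^2q(\eta f')^2+O(y^4)$, and so $2\Theta-y\Theta_y=2+O(y^4)$. Let $\Delta_0f=(qf')'$ be the Laplacian of $f$ on $S^2$. Since $E[\psi]=O(y^6)$, formula \eqref{E} gives $2L=\sqrt W(2-y^2\eta\Delta_0f)+O(y^4)$. Therefore
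$$H^2-4=4y^2(1-\eta\Delta_0f)-4my^3+O(y^4).$$
On $\Sigma_t$ we have $d\mu=y^{-2}(1+O(y^2))\,d\mu_0$ and $e^{t/2}y\to e^{-\eta f}$. Integrating, we obtain
$$\lim_{t\to\infty}m_H(\Sigma_t)=\frac m2\left(\frac1{4\pi}\int_{S^2}e^{2\eta f}d\mu_0\right)^{1/2}\frac1{4\pi}\int_{S^2}e^{-\eta f}d\mu_0>\frac m2,$$
by Jensen's inequality applied to each integral. This limit formula is the one found in \cite{Neves} for an auxiliary flow in Anti--de Sitter--Schwarzschild space. Here it holds for the flow of the outermost sphere itself.

The example does not contradict the conjecture, since $|\Sigma_0|=\mathcal A\to4\pi$ as $\eta\to0$, while $m>1$.

\section{Area, diameter and radii along the flow}\label{radii}

\begin{prop}\label{compare}
Let $(M,g)$ be asymptotically hyperbolic. Let $u\geq0$ be a smooth proper solution of \eqref{imcf} without critical points, whose level sets $\Sigma_t$ are spheres, with $\Sigma_0=\partial M$. Then:
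\begin{enumerate}
\item[a)] $\Sigma_0$ is outer-minimizing;
\item[b)] in every coordinate system, as $t\to\infty$,
$$e^{\overline s_t-\underline s_t}\geq(1-o(1))\,\frac{\sqrt{\pi|\Sigma_t|}}{2\diam\Sigma_t}.$$
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{imcf}, the field $e^{-u}\nu$ is divergence free. So if $S$ encloses $\Sigma_0$ and has outward normal $n$, then
\begin{equation}\label{flux}
e^{-t}|\Sigma_t|=|\Sigma_0|=\int_Se^{-u}\langle\nu,n\rangle\,d\mu\leq\int_Se^{-u}d\mu.
\end{equation}
The last integral is less than $|S|$ unless $S=\Sigma_0$. This proves a).

Let $(s,\theta)$ be a coordinate system. As quadratic forms,
$$g=(1+o(1))(ds^2+\sinh^2s\,g_0)\quad\text{as }s\to\infty.$$
The compact sets $\{u\leq t\}$ exhaust $M$. Hence $\underline s_t\to\infty$, and for large $t$ every ray $\{\theta=\text{const}\}$ crosses $\Sigma_t$. In particular $\Sigma_t$ contains two points with antipodal values of $\theta$. Any path joining them in $\Sigma_t$ stays in $\{s\geq\underline s_t\}$, so
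$$\diam\Sigma_t\geq(1-o(1))\,\pi\sinh\underline s_t.$$
The set $\{s>\overline s_t\}$ is connected, unbounded and disjoint from $\Sigma_t$, so $u>t$ on it. Applying \eqref{flux} to $S=\{s=\overline s_t\}$ gives
$$|\Sigma_t|\leq|S|=(1+o(1))\,4\pi\sinh^2\overline s_t.$$
The last two inequalities imply b).
\end{proof}

\section{Prescribing the inverse mean curvature flow}\label{stretch}

\begin{prop}\label{flow}
Let $f(x)$ be smooth and vanish for $|x|\geq1/2$. There are admissible functions $\psi=\eta f+O(y^2)$ and $w=O(y^6)$, with $\psi=0$ for $y\geq1/2$, such that $u=-2(\log y+\psi)$ solves \eqref{imcf} in the metric \eqref{metric} for every $\Omega$.
\end{prop}

\begin{proof}
For an admissible $\psi$, take $\eta$ small enough that $\beta:=1+y\psi_y>0$, and put
$$L=\left(W\beta^2+y^2a\psi_x^2\right)^{1/2},\qquad
\Theta=\frac{\sqrt W\beta}L=\left(1+\frac{y^2a\psi_x^2}{W\beta^2}\right)^{-1/2}.$$
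The fields $y\sqrt W\,\partial_y$, $y\sqrt a\,(\partial_x-\Omega\,\partial_\phi)$ and $ya^{-1/2}e^{-w}\partial_\phi$ are orthonormal. Hence
$$|Du|=2L,\qquad\nu=-\frac1L\Bigl(yW\beta\,\partial_y+y^2a\psi_x(\partial_x-\Omega\,\partial_\phi)\Bigr).$$
The volume element is $e^wy^{-3}W^{-1/2}\,dy\,dx\,d\phi$, and nothing depends on $\phi$. Therefore $\dv\nu-|Du|=\nu(w)+E[\psi]$, where
\begin{equation}\label{E}
E[\psi]=\sqrt W\left(2\Theta-y\Theta_y-y^2\Bigl(\frac{a\psi_x}L\Bigr)_x\right)-2L.
\end{equation}
Thus \eqref{imcf} is equivalent to
\begin{equation}\label{transport}
w_y+bw_x=F,\qquad b:=\frac{ya\psi_x}{W\beta},\qquad F:=\frac{L\,E[\psi]}{yW\beta},
\end{equation}
in which $\Omega$ does not appear.

We first choose $\psi$ so that $E[\psi]=O(y^6)$. Since $E$ is a differential operator with $E[0]=0$, it takes admissible functions to admissible functions. For $\psi=\eta f$, each of $W$, $L$ and $\Theta$ is $1+O(y^2)$, so $E[\psi]=O(y^2)$.

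Suppose that $E[\psi]=c(\eta,x)y^k+O(y^{k+1})$ for some $k\geq2$. Then $c$ is admissible. Adding $cy^k/(2k)$ to $\psi$ changes $\beta$ by $cy^k/2$, and hence changes $2L$ by $cy^k+O(y^{k+1})$. It changes $\Theta$, $y\Theta_y$ and $y^2(a\psi_x/L)_x$ only by $O(y^{k+2})$. So the new $\psi$ satisfies $E[\psi]=O(y^{k+1})$. We do this for $k=2,3,4,5$, and then multiply $\psi$ by a cutoff function of $y$ that equals $1$ near $y=0$ and $0$ for $y\geq1/2$. The cutoff does not affect $E[\psi]$ near $y=0$. Now $b$ and $F$ are admissible, and $F=O(y^5)$.

It remains to solve \eqref{transport}. Let $X(y,\xi)$ solve the ordinary differential equation $X_y=b(y,X)$ with $X(0,\xi)=\xi$. Because $b$ vanishes for $|x|\geq1/2$, the solutions exist for $0\leq y\leq1$. The map $(y,\xi)\mapsto(y,X(y,\xi))$ is a diffeomorphism of the rectangle that depends smoothly on $\eta$ and fixes the points with $|\xi|\geq1/2$. The formula
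$$w(y,X(y,\xi))=\int_0^yF(z,X(z,\xi))\,dz$$
therefore defines an admissible solution of \eqref{transport}, and $w=O(y^6)$.
\end{proof}

\section{Prescribing the scalar curvature by a twist}\label{twist}

\begin{prop}\label{scal}
Let $w=O(y^6)$ be admissible. For all small $\eta$ there is a smooth function $\Omega=O(y^3)$ such that the metric \eqref{metric} has $R=-6$.
\end{prop}

\begin{proof}
The spheres $\{y=\text{const}\}$ are equidistant, with unit normal $N=-y\sqrt W\,\partial_y$. For these spheres, the Gauss and Riccati equations give
\begin{equation}\label{gauss}
R=2K-2N(H)-H^2-|A|^2.
\end{equation}
Put $\lambda=ya_y/(2a)$. The form $A$ is half the derivative of $y^{-2}\sigma$ along $N$. In the orthonormal coframe $dx/(y\sqrt a)$, $\sqrt a\,e^w(d\phi+\Omega\,dx)/y$ its components are
\begin{gather*}
A_{11}=\sqrt W\,(1+\lambda),\qquad A_{22}=\sqrt W\,(1-\lambda-yw_y),\\
A_{12}=-\tfrac12\sqrt W\,yae^w\Omega_y.
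\end{gather*}
On a single sphere, $\Omega$ can be removed by adding a function of $x$ to $\phi$. Hence
$$2K=-2y^2e^{-w}\bigl(\sqrt a\,(\sqrt a\,e^w)_x\bigr)_x=-y^2\left(a_{xx}+3a_xw_x+2aw_{xx}+2aw_x^2\right).$$
Substituting in \eqref{gauss}, we obtain
\begin{equation}\label{R}
R=R_0+T-\tfrac12Wy^2a^2e^{2w}\Omega_y^2,
\end{equation}
where
$$R_0=-y^2a_{xx}+2yW_y-6W-2W\lambda^2$$
and $T$ collects the remaining terms. These do not involve $\Omega$, and each is a smooth function times one of $w_x$, $w_{xx}$, $yw_y$, $y^2w_{yy}$. So $T$ is admissible and $T=O(y^6)$.

Since $(2q^2+q^3)_{xx}=16-30q^2$, our choices of $a$ and $W$ give
\begin{align*}
-y^2a_{xx}&=2y^2-48\eps y^6+90\eps y^6q^2,\\
2yW_y-6W&=-6-2y^2+48\eps y^6,\\
\lambda&=6\eps y^4q^2(2+q)/a.
\end{align*}
Therefore $R_0+6=y^6q^2P_0$, where
$$P_0=90\eps-72\eps^2Wy^2(2+q)^2(q/a)^2\geq90\eps-1296\eps^2>36\eps.$$
The function $T/(y^6q^2)$ is admissible, because $T$ vanishes near the zeros of $q$. So for small $\eta$,
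$$P:=P_0+\frac T{y^6q^2}$$
is smooth and positive on the closed rectangle. Define $\Omega$ by
$$\Omega_y=y^2\,\frac qa\,e^{-w}\sqrt{\frac{2P}W},\qquad\Omega(0,x)=0.$$
Then $\Omega$ is smooth and $O(y^3)$, and \eqref{R} becomes $R+6=y^6q^2P-y^6q^2P=0$.
\end{proof}

\begin{prop}\label{asym}
If $w=O(y^6)$ vanishes near $x=\pm1$ and $\Omega=O(y^3)$, then the metric \eqref{metric} is asymptotically hyperbolic, with mass $m/2$.
\end{prop}

\begin{proof}
Write $\Omega=\omega(x)y^3+O(y^4)$. By \eqref{poles},
$$\sigma=g_0+y^3k+O(y^4),\qquad k:=2\omega\,dx\,\alpha,$$
and $\tr_{g_0}k=0$ because $dx$ and $\alpha$ are $g_0$-orthogonal. Define
$$r=\arsinh\frac1y+\int_0^y\left(\frac1{\sqrt{1+z^2}}-\frac1{\sqrt{W(z)}}\right)\frac{dz}z.$$
Then $dr=-dy/(y\sqrt W)$, so $g=dr^2+y^{-2}\sigma$. The integral equals $-my^3/6+O(y^4)$, so $y\sinh r=1-my^3/6+O(y^4)$. It follows that
$$\sinh^2r=y^{-2}-\frac m3\,y+O(y^2),\qquad\frac1{\sinh r}=y+O(y^4).$$
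Hence
$$g=dr^2+\sinh^2r\,g_0+\frac h{3\sinh r}+Q,\qquad h=mg_0+3k,$$
where $Q$ is $y^2$ times a smooth covariant $2$-tensor on $\overline M$.

Since $y^2g$ is a smooth metric on $\overline M$, the Christoffel symbols of $g$ are $y^{-1}$ times smooth functions. So $D^jQ$ is $y^{2-j}$ times a smooth covariant $(j+2)$-tensor on $\overline M$, and
$$|D^jQ|\leq C_jy^4\leq C_j'e^{-4r}\quad\text{for every }j\geq0.$$
Finally, $\tr_{g_0}h=2m$, so the mass is $m/2$.
\end{proof}

\end{document}
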